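\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\syl}{syl}

\title[Entropy missed by Lawrence's representations]{Lawrence's representations can miss almost all of the entropy of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral radius of the $m$-th Lawrence representation at unit parameters bounds the entropy of a braid from below. For every $\varepsilon>0$ we construct a pseudo-Anosov braid for which this bound is at most $\varepsilon$ times the entropy, for all $m$ and all unit parameters at once. We also answer a question of Ito: his estimate from the colored Jones representations is not asymptotically sharp for any braid of positive entropy.
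\end{abstract}
\maketitle

\section{Introduction}

For a braid $\beta\in B_n$, let $h(\beta)$ be its topological entropy, and for a matrix $A$, let $\rho(A)$ be its spectral radius. Let $L_{n,m}$ be Lawrence's representation \cite{law} of $B_n$ on the twisted homology of the space of $m$ points in the $n$-punctured disc. Its entries are Laurent polynomials in two variables $x,d$. Ito expressed the loop expansion of the colored Jones polynomials through the traces of these representations, and in the same paper \cite[Theorem 4.1]{ito} he proved
\begin{equation}\label{eqn:ito}
\sup_{|x|=|d|=1}\log\rho(L_{n,m}(\beta))\leq m\,h(\beta).
\end{equation}
For the quantum representation $\varphi_\alpha$ attached to the $\alpha$-dimensional $U_q(\sltwo)$-module, he deduced
\begin{equation}\label{eqn:question}
\Lambda(\beta):=\limsup_{\alpha\to\infty}\frac1\alpha\sup_{|q|=1}\log\rho(\varphi_\alpha(\beta))\leq\frac n2\,h(\beta),
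\end{equation}
and asked when this is an equality.

The case $m=1$ of (\ref{eqn:ito}) is the Burau estimate of Fried and Kolev \cite{fr,kol}. It is exact for $3$-braids, and Band and Boyland \cite{bb} determined when it is sharp at a root of unity. Koberda \cite{kob} extended it to the Lawrence-Krammer-Bigelow representation $L_{n,2}$. Since the Burau representation has a kernel for $n\geq5$, it can miss the entropy completely. The higher representations are much stronger: $L_{n,2}$ is already faithful \cite{big,kra}, and dilatations do appear in the asymptotics of quantum representations in the cases studied in \cite{amu,ej}. So one may hope that the whole family $\{L_{n,m}\}$ detects at least a definite fraction of the entropy.

In this paper we show that it does not. For every $\varepsilon>0$ there is a pseudo-Anosov braid $\beta$ such that
\[ \sup_{m\geq1}\ \sup_{|x|=|d|=1}\ \frac1m\log\rho(L_{n,m}(\beta))\leq\varepsilon\,h(\beta) \]
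(Theorem \ref{theorem:main}). For $m$ in any given bounded range, the same is true when every strand carries its own variable (Theorem \ref{theorem:colored}). This includes the Gassner representation, for which no kernel is known. In Section \ref{sec:jones} we settle the question about (\ref{eqn:question}). Equality holds only when $h(\beta)=0$, and for each $n\geq3$ the ratio $\Lambda/h$ takes arbitrarily small values.

One may compare this with McMullen's theorem \cite{mc} that the homology of finite covers misses some of the entropy when the invariant foliations have an odd-order singularity. His gap comes from non-orientability. Ours comes from Dehn twists. The $\ell$-th power of a twist can contribute $\log\ell$ to the entropy, but its matrix is large only at parameters where its eigenvalues collide. We use many twists, about curves that enclose different prime numbers of punctures, so that the collisions occur at different parameters. Near roots of unity they can still occur together. There we use a cancellation in the quantum group when $m$ is large, and a commutator construction when $m$ is small.

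The main tool is a bound for powers of a twist which is uniform in $m$ and in the parameters (Proposition \ref{prop:twist}). It starts from an inversion formula of the kind used by Habiro for the cyclotomic expansion \cite{ha}. Exponential bounds for quantum invariants were obtained earlier in terms of the crossing number by Garoufalidis and L\^e \cite{gl}, and at particular roots of unity in terms of the simplicial volume by Detcherry and Kalfagianni \cite{dk}. Our use of commutators of normal subgroups follows Long \cite{lo}.

These results are negative, and they leave several things open. In Theorem \ref{theorem:main} the number of strands tends to infinity as $\varepsilon\to0$, and we do not know what happens for a fixed $n\geq4$. With one variable for each strand we do not treat all $m$ at once. We also do not decide whether the upper limit in (\ref{eqn:question}) is a limit, which Ito asked as well.

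\section{Generic quantum $\sltwo$ representations}

This section fixes notation and recalls known facts. We use the conventions of Jackson and Kerler \cite{jk}, so our $q$ is a square root of the $q$ in \cite{ito}. We put $\{w\}=w-w^{-1}$ and $[k]=\{q^k\}/\{q\}$, and write $\qb{k}{l}$ for the corresponding binomial coefficient. It is a Laurent polynomial in $q$, of modulus at most $2^k$ when $|q|=1$. Braids act from the left, $P_n$ is the pure braid group, and $[f,g]=fgf^{-1}g^{-1}$.

\subsection{Verma modules}

The integral form of $U_q(\sltwo)$ in \cite[Section 2]{jk} is generated by $K^{\pm1}$, $E$ and $F^{(k)}$ $(k\geq0)$. These satisfy
\begin{equation}\label{eqn:rel}
F^{(k)}F^{(l)}=\qb{k+l}{k}F^{(k+l)},\qquad EF^{(k+1)}-F^{(k+1)}E=F^{(k)}(q^{-k}K-q^kK^{-1}),
\end{equation}
and the coproduct is given by $\Delta K=K\otimes K$ and
\begin{equation}\label{eqn:cop}
\Delta E=E\otimes K+1\otimes E,\qquad \Delta F^{(k)}=\sum_{j=0}^kq^{-j(k-j)}K^{j-k}F^{(j)}\otimes F^{(k-j)}.
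\end{equation}
The Verma module $V_s$ has a basis $v_0,v_1,\ldots$, on which
\begin{equation}\label{eqn:verma}
Kv_j=sq^{-2j}v_j,\qquad Ev_j=v_{j-1},\qquad F^{(k)}v_j=\qb{k+j}{j}\prod_{l=0}^{k-1}\{sq^{-j-l}\}\,v_{j+k},
\end{equation}
with $v_{-1}=0$. We give $v_j$ degree $j$.

Let $U$ and $U'$ be tensor products of Verma modules, on whose degree zero parts $K$ acts by $s$ and $s'$. The normalized universal $R$-matrix gives the braiding
\begin{equation}\label{eqn:R}
\mathsf R=\mathsf P\circ\mathsf C\circ\sum_{k\geq0}q^{k(k-1)/2}E^k\otimes F^{(k)}\colon U\otimes U'\to U'\otimes U.
\end{equation}
Here $\mathsf P$ is the flip, and $\mathsf C$ multiplies the part of bidegree $(i,j)$ by $s^{-j}(s')^{-i}q^{2ij}$. By quasi-triangularity, (\ref{eqn:R}) is the composite of the braidings of the individual factors. The same formula defines the braiding of graded subquotients of $U$ and $U'$.

Let $V_{n,m}$ be the degree $m$ part of $V_{s_1}\otimes\cdots\otimes V_{s_n}$, and let $W_{n,m}\subset V_{n,m}$ be the kernel of $E$. The braiding defines a representation $\psi_m$ of $P_n$ on $V_{n,m}$, whose entries are Laurent polynomials in $s_1,\ldots,s_n,q$. It extends to $B_n$ when all $s_i$ are equal. The representation $\psi_1$ does not involve $q$, and it is the unreduced Gassner representation. We put
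\[ \T=\{(s_1,\ldots,s_n,q)\ :\ |s_i|=|q|=1\},\qquad y_i=s_i^2,\qquad t=q^2, \]
and denote by $\|\cdot\|$ the operator norm for the $\ell^1$-norm in the basis $\{v_{i_1}\otimes\cdots\otimes v_{i_n}\}$.

Let $T_p$ be the full twist on the first $p$ strands. It is the Dehn twist about the round curve $a_p$ enclosing the first $p$ punctures. Over the field of rational functions we have the standard decomposition (see \cite[Lemma 13]{jk} for equal weights)
\begin{equation}\label{eqn:split}
V_{p,r}=\bigoplus_{a=0}^rF^{(a)}W_{p,r-a}.
\end{equation}
The value of the ribbon element on a highest weight module shows that $T_p$ acts on $F^{(a)}W_{p,j}$ by the scalar
\begin{equation}\label{eqn:theta}
\theta_j=Y^{-j}t^{j(j-1)},\qquad Y=y_1\cdots y_p.
\end{equation}

\subsection{Lawrence's representations and finite dimensional modules}

Suppose that all $s_i$ are equal to $s$. Over the field of rational functions, $W_{n,m}$ is isomorphic to $L_{n,m}$ with $x=s^{-2}$ and $d=-q^2$ \cite{ito2,koh}. Hence the characteristic polynomial of $L_{n,m}(\beta)$ divides that of $\psi_m(\beta)$, and
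\begin{equation}\label{eqn:LleqV}
\sup_{|x|=|d|=1}\rho(L_{n,m}(\beta))\leq\sup_{|s|=|q|=1}\|\psi_m(\beta)\|.
\end{equation}
We will also use Ito's estimate for the weight spaces \cite[Theorem 4.2 (2)]{ito},
\begin{equation}\label{eqn:itoV}
\sup_{|s|=|q|=1}\log\rho(\psi_m(\beta))\leq m\,h(\beta).
\end{equation}

When $s=q^\lambda$ for an integer $\lambda\geq0$, the vectors $v_0,\ldots,v_\lambda$ span a submodule $V(\lambda)$, which is irreducible for generic $q$. Up to a scalar power of $q^{1/2}$, the matrix $\varphi_\alpha(\beta)$ is the action of $\beta$ on $V(\alpha-1)^{\otimes n}$. So for $|q|=1$ we have
\begin{equation}\label{eqn:finite}
\rho(\varphi_\alpha(\beta))\leq\max_{m\leq n(\alpha-1)}\|\psi_m(\beta)|_{s=q^{\alpha-1}}\|.
\end{equation}

\section{Powers of a Dehn twist}

We first write $T_p^\ell$ in terms of the operators $E$ and $F^{(k)}$ acting on the first $p$ strands.

\begin{lemma}\label{lemma:formula}
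Put $S=s_1\cdots s_pq^{-2r}$. For every $\ell\in\Z$, we have on $V_{p,r}$
\[ T_p^\ell=\sum_{0\leq b\leq k\leq r}(-1)^{k-b}\,\theta_{r-b}^\ell\,\qb kb\,\frac{\{Sq^{2b+1}\}}{\prod_{i=1}^{k+1}\{Sq^{b+i}\}}\,F^{(k)}E^k. \]
\end{lemma}

\begin{proof}
Put $P(j)=\prod_{i=1}^j\{Sq^i\}$. Since $K$ acts on $W_{p,r-a}$ by $Sq^{2a}$, the relations (\ref{eqn:rel}) show that $F^{(k)}E^k$ acts on $F^{(a)}W_{p,r-a}$ by $\qb akP(a+k)/P(a)$ if $k\leq a$, and by zero otherwise. By (\ref{eqn:split}) and (\ref{eqn:theta}), it is enough to show that
\[ \sum_{k=b}^a(-1)^{k-b}\qb kb\qb ak\,\{Sq^{2b+1}\}\,\frac{P(b)\,P(a+k)}{P(a)\,P(b+k+1)} \]
equals $1$ for $a=b$ and $0$ for $a>b$. The first case is immediate.

For the second, put $e=a-b$ and $i=k-b$, so that $\qb kb\qb ak=\qb ab\qb ei$. The quotient $P(a+k)/P(b+k+1)$ is a product of $e-1$ factors $\{Sq^{i+c}\}$ with $c$ independent of $i$. So as a function of $i$, it is a linear combination of the $q^{if}$ with $f\in\{1-e,3-e,\ldots,e-1\}$. Each of these contributes zero, by the binomial theorem
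\[ \sum_{i=0}^e(-1)^i\qb ei w^i=\prod_{j=0}^{e-1}(1-wq^{e-1-2j}). \qedhere \]
\end{proof}

To estimate the terms of this formula, we need some notation. For $|w|=1$, let $\angle w=|\arg w|/2\pi\in[0,\frac12]$. Given an integer $\ell\geq1$, we put
\[ \langle w\rangle=\angle w+1/\ell. \]
Let $t=e^{2\pi\sqrt{-1}\tau}$ and let $M\geq1$ be an integer. By Dirichlet's theorem there are coprime integers $a,N$ with
\begin{equation}\label{eqn:dirichlet}
1\leq N\leq16M,\qquad \tau=\frac aN+\nu,\qquad |\nu|\leq\frac1{16MN}.
\end{equation}
We fix such a choice for each pair $(t,M)$, and define
\[ \mu(w)=\min_{\zeta^N=1}\angle(w\zeta),\qquad \delta(w)=\mu(w)+M|\nu|+1/\ell. \]
Then $1/\ell\leq\delta(w)\leq2$, $\mu(w^{-1})=\mu(w)$ and $\mu(ww')\leq\mu(w)+\mu(w')$. The following elementary estimate is proved in the Appendix.

\begin{lemma}\label{lemma:product}
There is an absolute constant $C$ such that, for $|w|=1$ and every set $J$ of $k$ consecutive integers in $[-2M,2M]$,
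\[ C^{-M}\ell^{-1}\delta(w)^{k/N}\leq\prod_{j\in J}\langle wt^j\rangle\leq C^M\ell\,\delta(w)^{k/N}. \]
\end{lemma}

\begin{proposition}\label{prop:twist}
There is a constant $C$, depending only on $p$, such that the following hold at every point of $\T$, for all $\ell\geq1$ and $M\geq m\geq1$. Put $Y=y_1\cdots y_p$.
\begin{enumerate}
\item As $J$ runs over the sets of at most $m+1$ consecutive integers in $[1-2m,1]$,
\[ \|\psi_m(T_p^{\pm\ell})\|\leq C^m\max_J\prod_{j\in J}\langle Yt^j\rangle^{-1}\leq C^m\ell^{m+1}. \]
\item We have
\[ \|\psi_m(T_p^{\pm\ell})\|\leq C^M\ell^{p+2}\max\Big\{1,\ \max_{i\leq p}\frac{\delta(y_i)}{\delta(Y)}\Big\}^m. \]
\end{enumerate}
\end{proposition}

\begin{proof}
The twist acts only on the first $p$ factors, so it is enough to bound its norm on $V_{p,r}$ for $r\leq m$. Let $A(\xi)$ be the matrix of $T_p^{\pm\ell}$ on $V_{p,r}$, after $s_1$ is replaced by $s_1e^{\sqrt{-1}\xi/2}$. It is an entire function of $\xi\in\C$. Hence $\log\|A(0)\|$ is at most the mean of $\log\|A(\xi)\|$ over the circle $\xi=e^{\sqrt{-1}\vartheta}/\ell$. We estimate the terms in Lemma \ref{lemma:formula} on this circle. Below, $C$ is a constant depending only on $p$, which may change from line to line.

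By (\ref{eqn:theta}), $|\theta_j^{\pm\ell}|\leq e^m$. The binomial coefficient, the factor $\{Sq^{2b+1}\}$ and the norm of $E^k$ are at most $C^m$. Also $|\{s_iq^j\}|\leq C\langle y_it^j\rangle$, where the right side is taken at the original point of $\T$. So (\ref{eqn:cop}) and (\ref{eqn:verma}) give
\[ \|F^{(k)}\|\leq C^m\Phi_k,\qquad \Phi_k=\max\prod_{i=1}^p\prod_{j\in I_i}\langle y_it^j\rangle, \]
where the maximum is over sets $I_1,\ldots,I_p$ of consecutive integers in $[-m,0]$, possibly empty, with $\sum|I_i|=k$.

For real $c$ we have $|c+\xi|\geq|\sin\vartheta|\max\{|c|,1/\ell\}$. For $|c|\leq\pi$ we also have $|e^{\sqrt{-1}(c+\xi)}-1|\geq C^{-1}|c+\xi|$. Therefore the factors in the denominator satisfy
\[ |\{Sq^{b+i}\}|\geq C^{-1}|\sin\vartheta|\,\langle Yt^{b+i-2r}\rangle. \]
The exponents $b+i-2r$ $(1\leq i\leq k+1)$ are $k+1$ consecutive integers in $[1-2m,1]$. The mean of $\log|\sin\vartheta|$ is $-\log2$, so we obtain
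\begin{equation}\label{eqn:capped}
\|A(0)\|\leq C^m\max_{k\leq m}\ \max_{|J|=k+1}\ \frac{\Phi_k}{\prod_{j\in J}\langle Yt^j\rangle},
\end{equation}
with $J$ as in (1). Since $\Phi_k\leq2^m$, this proves (1).

For (2), Lemma \ref{lemma:product} gives
\[ \Phi_k\leq C^M\ell^p\max_{i\leq p}\delta(y_i)^{k/N},\qquad \prod_{j\in J}\langle Yt^j\rangle\geq C^{-M}\ell^{-1}\delta(Y)^{(k+1)/N}\geq C^{-M}\ell^{-2}\delta(Y)^{k/N}. \]
We insert these in (\ref{eqn:capped}) and use $k/N\leq m$.
\end{proof}

By (\ref{eqn:verma}) and (\ref{eqn:R}), a positive crossing has norm at most $C^m$ on $\T$, with $C$ absolute. So does a negative crossing, by $\sigma_i^{-1}=\sigma_i\sigma_i^{-2}$ and Proposition \ref{prop:twist} (1). Thus for each fixed braid $g$ there is $C_g$ with
\begin{equation}\label{eqn:fixed}
\|\psi_m(g)\|\leq C_g^m\quad\text{on }\T,\text{ for all }m\geq1.
\end{equation}

\section{Entropy and Lawrence's representations}

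\subsection{Braids that are nearly trivial on a subtorus}

A \emph{system of $u$ blocks} is a partition of a set of consecutive strands into $u$ non-empty sets of consecutive strands. For such a system $\mathcal B$, let $Z_{\mathcal B}\subset\T$ be the set where $\prod_{i\in B}y_i=1$ for every block $B$.

\begin{lemma}\label{lemma:kernel}
Let $M\geq1$ and let $\mathcal B$ be a system of $M+2$ blocks. There is a non-central braid $g\in P_n$ such that $\psi_m(g)=1$ on $Z_{\mathcal B}$ for all $m\leq M$.
\end{lemma}

\begin{proof}
Fix a point of $Z_{\mathcal B}$. Let $U$ be the tensor product of the Verma modules in one block, and let $w$ span its degree zero part. Then $Kw=\pm w$, so $EF^{(1)}w=0$ by (\ref{eqn:rel}). It follows that the vectors $F^{(k)}w$ with $k\geq1$ span a submodule $U'$, and we have a filtration by graded submodules
\begin{equation}\label{eqn:filt}
0\subset U'\subset U'+\C w\subset U.
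\end{equation}
The first and the last quotients vanish in degree zero. The middle quotient $L$ is one-dimensional, with $E=F^{(k)}=0$ for $k\geq1$, and $K=\pm1$. By (\ref{eqn:R}), the double braiding of $L$ with any module is the identity. So the crossings of a strand colored by $L$ can be changed freely, and that strand can be pulled off a pure braid without changing the action.

Put $u=M+2$, and let $P_u$ act by braiding the blocks. This action preserves the tensor product of the filtrations (\ref{eqn:filt}). On the associated graded module it is the action on the tensor products of the quotients. Such a tensor product vanishes in degrees less than $u$ unless one of its factors is of type $L$. Let $\Gamma\subset P_u$ be the group of Brunnian braids, those that become trivial when any one strand is deleted. By the previous paragraph, $\Gamma$ acts trivially on the associated graded module in degrees at most $M$. Hence $\psi_m(\Gamma)$ is a unipotent group for $m\leq M$.

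The derived length of this group is bounded in terms of $\dim V_{n,M}$, independently of the point of $Z_{\mathcal B}$. On the other hand, $\Gamma$ is a non-abelian free group. So we may take for $g$ the cable of a non-trivial element in a sufficiently deep derived subgroup of $\Gamma$. It is non-trivial and has zero linking numbers, so it is not central.
\end{proof}

\begin{lemma}\label{lemma:order}
Let $n\geq3$, and let $Z$ be the union of non-empty compact sets $Z_1,\ldots,Z_k\subset\T$. Suppose that for each $i$ there is a non-central pure braid on which $\psi_1,\ldots,\psi_M$ are trivial at all points of $Z_i$. Then for every $e\geq1$ there is a pseudo-Anosov braid in the subgroup
\[ G_e=\{g\in P_n\ :\ \|\psi_m(g)|_z-1\|=O(\dist(z,Z)^e)\text{ for }z\in\T\text{ and }m\leq M\}. \]
\end{lemma}

\begin{proof}
We use the following facts on mapping class groups, for which see \cite{iv}. A non-central normal subgroup of $P_n$ contains a pseudo-Anosov braid, and hence, by conjugation, one that is independent of any given pseudo-Anosov braid. High powers of two independent pseudo-Anosov braids generate a free group of rank two modulo the center. It follows that if $\Gamma$ and $\Gamma'$ are non-central normal subgroups, then so is $[\Gamma,\Gamma']\subset\Gamma\cap\Gamma'$.

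The matrices of a fixed braid are bounded and Lipschitz on $\T$. So each $G_e$ is a normal subgroup, and $G_1$ is the intersection of the kernels at all points of $Z$. By the hypothesis and the facts above, $G_1$ is non-central. The identity
\[ [A,B]-1=\big((A-1)(B-1)-(B-1)(A-1)\big)A^{-1}B^{-1} \]
shows that $[G_1,G_e]\subset G_{e+1}$. Hence every $G_e$ is non-central, and so contains a pseudo-Anosov braid.
\end{proof}

All of our examples have the following form.

\begin{lemma}\label{lemma:penner}
Let $2\leq p_1<\cdots<p_\kappa\leq n-1$, and let $g\in P_n$ be pseudo-Anosov. After replacing $g$ by a suitable power, the braids
\begin{equation}\label{eqn:beta}
\beta_\ell=[T_{p_1}^\ell,g]\,[T_{p_2}^\ell,g]\cdots[T_{p_\kappa}^\ell,g]\qquad(\ell\geq1)
\end{equation}
are pseudo-Anosov, and $h(\beta_\ell)\geq2\kappa\log\ell$.
\end{lemma}

\begin{proof}
Since $g$ acts loxodromically on the curve graph \cite{mm}, we can replace it by a power so that $a_{p_i}$ and $g(a_{p_j})$ fill the punctured disc for all $i,j$. Consider the alternating sequence of curves
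\[ (c_1,\ldots,c_{2\kappa})=(a_{p_1},g(a_{p_1}),\ldots,a_{p_\kappa},g(a_{p_\kappa})). \]
Then $\beta_\ell=T_{c_1}^\ell T_{c_2}^{-\ell}\cdots T_{c_{2\kappa-1}}^\ell T_{c_{2\kappa}}^{-\ell}$, which is a product of positive twists about one multicurve and negative twists about another.

Let $\Omega$ be the matrix of geometric intersection numbers of the $c_i$, and let $D_i$ be the $i$-th diagonal matrix unit. By Penner's theorem (\cite{pe}, see also \cite[Section 2.1]{ss}), $\beta_\ell$ is pseudo-Anosov, and its dilatation is the spectral radius of the corresponding product of the matrices $(I+D_i\Omega)^\ell=I+\ell D_i\Omega$. This product is non-negative, and it has a diagonal entry at least $\ell^{2\kappa}\Omega_{12}\Omega_{23}\cdots\Omega_{2\kappa,1}\geq\ell^{2\kappa}$.
\end{proof}

To bound the factors in (\ref{eqn:beta}), we write $[T^\ell,g]=(1+T^\ell(g-1)T^{-\ell})g^{-1}$. This gives
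\begin{equation}\label{eqn:comm}
\|\psi_m([T_p^\ell,g])\|\leq\big(1+\|\psi_m(T_p^\ell)\|\,\|\psi_m(g)-1\|\,\|\psi_m(T_p^{-\ell})\|\big)\,\|\psi_m(g^{-1})\|.
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{theorem:main}
For every $\varepsilon>0$ there are an integer $n$ and a pseudo-Anosov pure braid $\beta\in P_n$ such that
\[ \log\rho(L_{n,m}(\beta))\leq\varepsilon\,m\,h(\beta) \]
for all $m\geq1$ and all $x,d$ with $|x|=|d|=1$.
\end{theorem}

\begin{proof}
Choose an integer $\kappa>2/\varepsilon$ and primes $2\kappa<p_1<\cdots<p_\kappa$. Put
\[ m_0=\sum_{i=1}^\kappa(p_i+2),\qquad D=(4m_0p_\kappa)!,\qquad n=(m_0+2)D, \]
and divide the strands into $m_0+2$ blocks of size $D$. From now on all $s_i$ are equal to $s$, with $|s|=|q|=1$. We put $y=s^2$ and $\eta=\angle(y^D)$. The distance from our parameter point to $Z_{\mathcal B}$ is $O(\eta)$. So by Lemmas \ref{lemma:kernel}, \ref{lemma:order} and \ref{lemma:penner}, there is a pseudo-Anosov $g\in P_n$ such that
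\begin{equation}\label{eqn:gsmall}
\|\psi_m(g)-1\|\leq C\eta^{2m_0+2}\qquad(m\leq m_0),
\end{equation}
and such that the braids $\beta_\ell$ of (\ref{eqn:beta}) are pseudo-Anosov with $h(\beta_\ell)\geq2\kappa\log\ell$. Here and below, $C$ denotes constants that do not depend on $\ell$, $m$, $s$ or $q$. We will show that
\begin{equation}\label{eqn:goal}
\|\psi_m(\beta_\ell)\|\leq C^m\ell^{4m}\qquad\text{for all }m\geq1.
\end{equation}
Since $4<2\kappa\varepsilon$, the theorem then follows from (\ref{eqn:LleqV}), by taking $\beta=\beta_\ell$ with $\ell$ large.

First suppose that $m>m_0$. We apply Proposition \ref{prop:twist} with $M=m$. For $i\neq i'$ we can write $1=bp_i+b'p_{i'}$ with $|b|,|b'|\leq p_\kappa$, so
\[ \delta(y)\leq p_\kappa\big(\delta(y^{p_i})+\delta(y^{p_{i'}})\big). \]
Hence $\delta(y)\leq2p_\kappa\delta(y^{p_i})$ for all $i$, with at most one exception. For these $i$, Proposition \ref{prop:twist} (2) gives $\|\psi_m(T_{p_i}^{\pm\ell})\|\leq C^m\ell^{p_i+2}$. For the exceptional $i$, Proposition \ref{prop:twist} (1) gives the bound $C^m\ell^{m+1}$. Each twist occurs twice in $\beta_\ell$, so by (\ref{eqn:fixed})
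\[ \|\psi_m(\beta_\ell)\|\leq C^m\ell^{2(m+1)+2m_0}\leq C^m\ell^{4m}. \]

Next suppose that $m\leq m_0$. If $\eta=0$, then $\psi_m(g)=1$ and $\psi_m(\beta_\ell)=1$, so we assume $\eta>0$. Put $c=1/(5m_0D)$. We call a pair $(p,j)$ \emph{resonant} if
\[ p\in\{p_1,\ldots,p_\kappa\},\qquad |j|\leq2m_0,\qquad \angle(y^pt^j)<c\eta. \]
We claim that any two resonant pairs $(p,j)$ and $(p',j')$ satisfy
\begin{equation}\label{eqn:prop}
pj'=p'j,\qquad j\neq0.
\end{equation}
Indeed, put $f=pj'-p'j$. Then $y^f=(y^pt^j)^{j'}(y^{p'}t^{j'})^{-j}$, so $\angle(y^f)\leq4m_0c\eta$. If $f\neq0$, then $f$ divides $D$ because $|f|\leq4m_0p_\kappa$, and we get $\eta\leq4m_0Dc\eta<\eta$, a contradiction. If $j=0$, we get the contradiction $\eta\leq D\angle(y^p)<\eta$. This proves the claim.

By (\ref{eqn:prop}), each $p_i$ belongs to at most one resonant pair. So in Proposition \ref{prop:twist} (1), all factors $\langle y^{p_i}t^j\rangle$ but one are at least $c\eta$, and the remaining one is at least $1/\ell$. Thus $\|\psi_m(T_{p_i}^{\pm\ell})\|\leq C\ell\,\eta^{-(m_0+1)}$. By (\ref{eqn:comm}) and (\ref{eqn:gsmall}),
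\begin{equation}\label{eqn:each}
\|\psi_m([T_{p_i}^\ell,g])\|\leq C\ell^2\qquad(1\leq i\leq\kappa).
\end{equation}
Hence $\|\psi_m(\beta_\ell)\|\leq C\ell^{2\kappa}$, which proves (\ref{eqn:goal}) for $\kappa\leq m\leq m_0$.

Finally let $m<\kappa$. Only exponents $j$ with $|j|<2\kappa$ now occur in Proposition \ref{prop:twist} (1). If $(p,j)$ and $(p',j')$ are resonant with $p\neq p'$, then (\ref{eqn:prop}) shows that $j$ is a non-zero multiple of $p$, so $|j|>2\kappa$. Therefore at most one $p_i$ belongs to a resonant pair with $|j|<2\kappa$. For all other $i$ the argument above gives (\ref{eqn:each}) without the factor $\ell^2$. Hence $\|\psi_m(\beta_\ell)\|\leq C\ell^2$, and the proof of (\ref{eqn:goal}) is complete.
\end{proof}

\subsection{One variable for each strand}

When the variables $s_i$ are independent, all the twists can be resonant at the same time. However, the resonances of nested curves then produce the blocks that Lemma \ref{lemma:kernel} requires.

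\begin{theorem}\label{theorem:colored}
Let $M\geq1$, $0<\varepsilon\leq1$ and $n>2+2(2M+1)(M+3)/\varepsilon$. There is a pseudo-Anosov braid $\beta\in P_n$ such that
\[ \log\rho(\psi_m(\beta))\leq\varepsilon\,m\,h(\beta) \]
for $1\leq m\leq M$, at every point $(s_1,\ldots,s_n,q)$ of $\T$.
\end{theorem}

\begin{proof}
Let $Z$ be the union of the sets $Z_{\mathcal B}$ over all systems $\mathcal B$ of $M+2$ blocks. By Lemmas \ref{lemma:kernel} and \ref{lemma:order} there is a pseudo-Anosov $g\in G_{2M+2}$. We apply Lemma \ref{lemma:penner} to all of $p=2,\ldots,n-1$, and obtain pseudo-Anosov braids $\beta_\ell$ with $h(\beta_\ell)\geq2(n-2)\log\ell$.

Fix $z\in\T$. Put $R=(2M+1)(M+3)$, $Y_p=y_1\cdots y_p$ and
\[ \eta_p=\min_{1-2M\leq j\leq1}\angle(Y_pt^j), \]
and let $\eta$ be the $R$-th smallest of $\eta_2,\ldots,\eta_{n-1}$, counted with multiplicity. Since there are $2M+1$ values of $j$, we can find one $j$ and $M+3$ indices $p$ with $\angle(Y_pt^j)\leq\eta$. The intervals between these indices form a system of $M+2$ blocks, each of which satisfies $\angle\prod_{i\in B}y_i\leq2\eta$. Hence $\dist(z,Z)\leq C\eta$ and $\|\psi_m(g)-1\|\leq C\eta^{2M+2}$, where $C$ is independent of $z$ and $\ell$.

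If $\eta=0$, then $\psi_m(\beta_\ell)=1$. Otherwise, for each $p$ with $\eta_p\geq\eta$, Proposition \ref{prop:twist} (1) gives $\|\psi_m(T_p^{\pm\ell})\|\leq C\eta^{-(M+1)}$, and so $\|\psi_m([T_p^\ell,g])\|\leq C$ by (\ref{eqn:comm}). There are fewer than $R$ other values of $p$, and each contributes a factor of norm at most $C\ell^{2(m+1)}\leq C\ell^{4m}$. Thus $\|\psi_m(\beta_\ell)\|\leq C\ell^{4Rm}$. Since $4R<2(n-2)\varepsilon$, we may take $\beta=\beta_\ell$ with $\ell$ large.
\end{proof}

\begin{example}[Four strands]
The Burau representation of $B_4$ is faithful \cite{bbb}, and hence so is the Gassner representation of $P_4$. Nevertheless, there are pseudo-Anosov braids in $P_4$ with unbounded entropy whose Gassner matrices are uniformly bounded on $\T$.

To see this, let $Z=\{y_1y_2=1\}$, and let $\Gamma$ be the free group of rank two obtained by moving the first two strands, as one block, around the other two. At a point of $Z$ we filter $V_{s_1}\otimes V_{s_2}$ as in (\ref{eqn:filt}). In degree one, $\Gamma$ acts trivially on the quotient $L\otimes V_{s_3}\otimes V_{s_4}$, and by scalars on the other two. So $\psi_1(\Gamma)$ is triangular on $Z$, and Lemma \ref{lemma:order} gives a pseudo-Anosov $g$ with $\|\psi_1(g)-1\|\leq C\angle(y_1y_2)^2$.

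Since $\psi_1$ does not involve $q$, we may choose $t$ so that $\angle(y_1y_2t^{\pm1})\geq\frac18$. Then Proposition \ref{prop:twist} (1) gives $\|\psi_1(T_2^{\pm\ell})\|\leq C/\angle(y_1y_2)$. By (\ref{eqn:comm}), the matrices $\psi_1([T_2^\ell,g])$ are bounded independently of $\ell$. By Lemma \ref{lemma:penner}, after passing to a power of $g$, these braids are pseudo-Anosov with entropy at least $2\log\ell$.
\end{example}

\section{Entropy and colored Jones polynomials}\label{sec:jones}

We now return to the finite dimensional representations $\varphi_\alpha$. Let $\syl(\beta)$ be the least $k$ such that $\beta=\sigma_{i_1}^{e_1}\cdots\sigma_{i_k}^{e_k}$ for some integers $e_1,\ldots,e_k$.

\begin{theorem}\label{theorem:jones}
Let $n\geq3$ and $\beta\in B_n$.
\begin{enumerate}
\item For every $\alpha\geq2$, we have $\sup_{|q|=1}\log\rho(\varphi_\alpha(\beta))\leq\frac{(n-1)(\alpha-1)}2\,h(\beta)$.
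\item There is an absolute constant $C_0$ such that $\Lambda(\beta)\leq C_0\,n\,\syl(\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\lambda=\alpha-1$. Both sides of (1) are homogeneous in $\beta$, so we may assume that $\beta$ is pure. We decompose the representation for generic $q$. The resulting relations between characteristic polynomials remain valid at every $q\neq0$.

The $B_n$-module $V(\lambda)^{\otimes n}$ is a direct sum of copies of the spaces $H_m$ of highest weight vectors of degree $m$, where $0\leq m\leq n\lambda/2$. Since $H_m\subset V_{n,m}$, the estimate (\ref{eqn:itoV}) bounds the logarithm of the spectral radius on $H_m$ by $m\,h(\beta)$.

Put $\lambda'=n\lambda-2m$. Then $H_m$ is the space of invariants in $V(\lambda)^{\otimes n}\otimes V(\lambda')$. The ribbon structure makes it a representation of the mapping class group of a sphere with $n+1$ boundary circles, in which the boundary twists act by signed powers of $q^{1/2}$ \cite[Chapter 5]{bk}. We now regard one of the circles colored by $\lambda$ as the outer boundary. This identifies $H_m$ with the space of highest weight vectors of weight $\lambda$ in $V(\lambda)^{\otimes(n-1)}\otimes V(\lambda')$. These vectors have degree
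\[ m'=\tfrac12\big((n-1)\lambda+\lambda'-\lambda\big)=(n-1)\lambda-m. \]
Up to a signed power of $q^{1/2}$, the braid $\beta$ acts on them as a pure braid $\beta'$ that represents the same mapping class of the $(n+1)$-punctured sphere. In particular $h(\beta')=h(\beta)$.

Replace each strand of $\beta'$ of color $c$ by $c$ parallel strands. The resulting braid has entropy at most $h(\beta)$. Since $V(c)$ is the top component of $V(1)^{\otimes c}$, the space $H_m$ embeds in the degree $m'$ weight space of this cabled braid at $s=q$. So (\ref{eqn:itoV}) also gives the bound $m'h(\beta)$. Now (1) follows from $\min\{m,m'\}\leq(n-1)\lambda/2$.

For (2), put $s=q^\lambda$ and $M=n\alpha$. Then $y=t^\lambda$, so $\mu(y)\leq\lambda|\nu|\leq M|\nu|$ by (\ref{eqn:dirichlet}). Therefore $\delta(y)\leq2\delta(y^2)$. Since $\sigma_i^2$ acts as $T_2$ on two adjacent factors, Proposition \ref{prop:twist} (2) and the bound for a single crossing give
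\[ \|\psi_m(\sigma_i^e)\|\leq C^{n\alpha}(1+|e|)^4\qquad(m\leq n\alpha,\ |q|=1), \]
with $C$ absolute. We multiply these bounds over the syllables of $\beta$, apply (\ref{eqn:finite}), and let $\alpha\to\infty$.
\end{proof}

\begin{corollary}\label{cor:question}
Let $n\geq3$. The inequality (\ref{eqn:question}) is an equality if and only if $h(\beta)=0$. Moreover, there are $n$-braids with $h(\beta)\to\infty$ and $\Lambda(\beta)$ bounded.
\end{corollary}

\begin{proof}
We have $\Lambda(\beta)\geq0$ because $|\det\varphi_\alpha(\beta)|=1$ for $|q|=1$, and $\Lambda(\beta)\leq\frac{n-1}2h(\beta)$ by Theorem \ref{theorem:jones} (1). This proves the first assertion. The braid $\sigma_1^\ell\sigma_2^{-\ell}$ has entropy at least $2\log\ell$, and $\Lambda(\sigma_1^\ell\sigma_2^{-\ell})\leq2C_0n$ by Theorem \ref{theorem:jones} (2).
\end{proof}

Ito also showed that $\Lambda(\beta)$ bounds the exponential growth rate, on the unit circle, of the colored Jones polynomials of a knot which is the closure of $\beta$ \cite[Section 4.2]{ito}. By Corollary \ref{cor:question}, this growth rate never reaches $\frac n2h(\beta)$ when $h(\beta)>0$.

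\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}

\section{Appendix: Products along an arithmetic progression}

Here we prove Lemma \ref{lemma:product}. All constants are absolute. We use $k\leq5M$, $N\leq16M$, and the inequality $v!/Q^v\geq e^{-Q}$ for $v\geq0$ and $Q>0$.

Write $w=e^{2\pi\sqrt{-1}\sigma}$ and $\delta=\delta(w)$. There are an integer $j_0$ and a real number $\mu'$ with $|\mu'|=\mu(w)\leq1/(2N)$ and $\sigma+j_0a/N\equiv\mu'\pmod1$. For $j\in J$ we have
\[ \sigma+j\tau\equiv\mu'+\frac{c_j}N+j\nu\pmod1,\qquad |j\nu|\leq\frac1{8N}, \]
where $c_j\equiv(j-j_0)a\pmod N$ and $-N/2<c_j\leq N/2$. Each value of $c_j$ is taken between $k/N-1$ and $k/N+1$ times.

If $c_j\neq0$, then $3|c_j|/(8N)\leq\langle wt^j\rangle\leq2$. The product of the numbers $3|c|/(8N)$ over all non-zero residues $c$ is at least $C^{-N}$, and each of them is less than $1$. Hence the product of the factors with $c_j\neq0$ lies between $C^{-M}$ and $C^M$.

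It remains to consider the $u$ indices with $c_j=0$. Since $|u-k/N|\leq1$ and $1/\ell\leq\delta\leq2$, we have
\begin{equation}\label{eqn:power}
(2\ell)^{-1}\delta^{k/N}\leq\delta^u\leq2\ell\,\delta^{k/N},\qquad \delta^{u-1}\geq\tfrac14\delta^{k/N}.
\end{equation}
For these indices $|\mu'+j\nu|\leq\frac58$, so
\[ \tfrac35\big(|\mu'+j\nu|+1/\ell\big)\leq\langle wt^j\rangle\leq|\mu'+j\nu|+1/\ell\leq2\delta. \]
Together with (\ref{eqn:power}), this proves the upper bound.

For the lower bound, first suppose that $u=0$ or $M|\nu|\leq\delta/8$. Then each of the $u$ indices satisfies $|\mu'+j\nu|+1/\ell\geq\delta-3M|\nu|\geq\delta/2$, and we conclude by (\ref{eqn:power}).

Otherwise $u\geq1$ and $|\nu|>\delta/(8M)$. The $u$ numbers $\mu'+j\nu$ are at least $|\nu|$ apart. So if we list their moduli in increasing order as $r_0\leq\cdots\leq r_{u-1}$, then $r_i\geq i|\nu|/2$. Hence
\[ \prod_{i=0}^{u-1}(r_i+1/\ell)\geq\frac1\ell\,\frac{(u-1)!}{M^{u-1}}\Big(\frac\delta{16}\Big)^{u-1}\geq C^{-M}\ell^{-1}\delta^{k/N}, \]
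again by (\ref{eqn:power}). This completes the proof.

\end{document}
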